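\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\def\cG{\mathcal G}
\def\cO{\mathcal O}
\def\cF{\mathcal F}
\def\G{\mathsf G}
\def\bS{\mathbb S}
\def\Z{\mathbb Z}
\def\Fp{{\mathbb F_p}}
\def\Hom{\mathrm{Hom}}
\def\RHom{\mathrm{RHom}}
\def\Ext{\mathrm{Ext}}
\def\Sym{\mathrm{Sym}}
\def\Pol{\mathrm{Pol}}
\def\Fr{\mathrm{Fr}}
\def\Tot{\mathrm{Tot}\,}
\begin{document}

\centerline{\textbf{\large Frobenius gauges as Dieudonn\'e modules of syntomic sheaves}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

Let $k$ be a perfect field of characteristic $p$ and $\pi:X\to\mathrm{Spec}\,k$ a smooth proper variety. Fontaine and Jannsen \cite{FJ} construct sheaves of graded rings $\cG_n$ for the syntomic topology. Their main theorem \cite[6.2.1]{FJ} says that the divided Frobenius $\cG_n^{+\infty}\to\cG_n^{-\infty}$ is an isomorphism. It makes $H^j_g(X,W_n)=H^j_{syn}(X,\cG_n)$ a $\varphi$-gauge, which is of finite type \cite[7.2.2]{FJ}. They announce a stronger statement: $\varphi$-gauges should be the Dieudonn\'e modules of a class of $p$-torsion sheaves containing the direct images $R^j\pi_*S^r_n$ of the syntomic Tate twists. To our knowledge the sequel has not appeared.

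Here we strengthen their theorem in this sense. We show that the $\varphi$-gauge structure of $\cG$ accounts for all morphisms, and all extensions of low degree, between the resulting sheaves, and we find where this stops being true. To a torsion $\varphi$-gauge $M$ one attaches a two-term complex of abelian sheaves $\bS(M)$, the derived $\varphi$-invariants of $M\otimes\cG$. Put $S(M)=\mathcal H^0\bS(M)$. We prove the following.

\medskip
i) If $M$ is coeffective and of finite type, of arbitrary weights, and $N$ is arbitrary, then
$$\Ext^i(M,N)\longrightarrow\Ext^i(\bS(M),\bS(N))$$
is bijective for $i\le 2p-4$ and injective for $i=2p-3$. For every $p$ it can fail to be surjective for $i=2p-3$ (theorem \ref{main}).

\medskip
ii) On torsion $\varphi$-gauges of finite type concentrated in $[-h,-c]$, where $0\le c\le h$, the functor $S$ is exact if and only if $h\le p(c+1)$. It is then an equivalence onto an abelian category of sheaves, which is stable under extensions if $p$ is odd (theorem \ref{equiv}). Every torsion $\varphi$-gauge of finite type falls in this range after a Tate twist.

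\medskip
iii) If $r>j$ and $(p-1)r\ge pj$, then $R^j\pi_*S^r_n$ belongs to such a category, and its Dieudonn\'e module is $H^j_g(X,W_n)(r)$ (theorem \ref{direct}). So the gauge cohomology and this sheaf determine each other. No assumption is made on torsion in the cohomology of $X$, or on $\dim X$.

\medskip
For $(c,h)=(0,1)$ one recovers classical Dieudonn\'e theory, and the higher extensions in that case go back to Breen \cite{Br}. Gauge structures on crystalline cohomology were also studied by Ekedahl \cite{Ek}. The ring $\cG$ has since been extended to much more general bases by Bhatt--Morrow--Scholze, Drinfeld and Bhatt--Lurie (see \cite{BMS}, \cite{Bh}). The closest classification theorems we know are those of Ansch\"utz--Le Bras \cite{ALB}, Mondal \cite{Mo}, Gardner--Madapusi, and Madapusi--Mondal \cite{MM}. They allow general bases, but concern the weights $0$ and $1$, where the sheaves are group schemes. Our sheaves are in general not representable. The tool that replaces representability is functor homology, as developed in \cite{FLS}, \cite{FS}, \cite{FFSS}, \cite{Ch}, \cite{To} and \cite{DT}.

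\medskip
{\it Remark}: For $h>p(c+1)$ our classification concerns the complexes $\bS(M)$; we do not decide whether $S$ alone is fully faithful there. For small $r$ we describe $R^j\pi_*S^r_n$ by an exact sequence, but do not classify it. Stability under extensions in ii) is left open for $p=2$.

\medskip
Section 1 contains the linear algebra. In section 2 we define $\bS$, state the main theorem and decide when $\bS(M)$ is a sheaf. Section 3 is the central computation, that of the extensions between the graded pieces of the divided power filtration of $\cO^{cris}_1$. The proof ends in section 4, and section 5 gives ii) and iii). References to \cite{FJ} count its introduction as section 0.

\section{Torsion gauges.}

\subsection{\it Notation and examples}

Let $W=W(k)$, with Frobenius $\sigma$. Let $D=W[f,v]/(fv-p)$, with $f$ of degree $1$ and $v$ of degree $-1$, and let $D_n=D/p^n$. A {\it module} is a graded $D$-module $M$ whose elements are killed by powers of $p$. We write
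$$M(r)^i=M^{i+r},\qquad M^{+\infty}=M/(f-1),\qquad M^{-\infty}=M/(v-1).$$
As $D$ is noetherian, the groups $\Ext_D$ are the same for modules as for all graded $D$-modules.

For brevity a {\it gauge} is a module with a $\sigma$-linear bijection $\varphi:M^{+\infty}\to M^{-\infty}$. Gauges form a Grothendieck abelian category $\G$. A gauge is {\it finite} if it is finitely generated over $D$, and {\it coeffective} if $f:M^i\to M^{i+1}$ is bijective for $i\ge0$.

For $0\le c\le h$ let $\G_{c,h}$ be the category of finite gauges concentrated in $[-h,-c]$. This means that $f$ is bijective on $M^i$ for $i\ge -c$ and $v$ is bijective on $M^i$ for $i\le -h$. It is stable under kernels, cokernels and extensions, and its objects have finite length in it. Every finite coeffective gauge lies in some $\G_{0,h}$.

We use three kinds of examples.

-- The gauges $D_n(r)$, with $\varphi=\sigma$.

-- The {\it punctual} gauges, that is, the modules with $M^{\pm\infty}=0$. They are filtered unions of finite extensions of the gauges $\delta_a$ ($a\in\Z$), where $\delta_a$ is $k$ placed in degree $-a$.

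-- The gauges $U_{c,h}=(D/v)(c)\oplus(D/f)(h)$ for $c,h\in\Z$, where $\varphi$ takes the first generator to the second. We put $\alpha=U_{0,1}$.

\noindent They are related by exact sequences
\begin{equation}\label{seq}
\begin{gathered}
0\to U_{c-1,h}\to U_{c,h}\to\delta_c\to0,\qquad
0\to U_{c,h+1}\to U_{c,h}\to\delta_h\to0,\\
0\to U_{r-1,r+1}\to D_1(r)\to\delta_r\to0 .
\end{gathered}
\end{equation}

For a module $L$ put
$$L^\natural=L\ \oplus\ (\sigma^{-1})^*L^{-\infty}[f^{\pm1}]\ \oplus\ \sigma^*L^{+\infty}[v^{\pm1}].$$
Its limits at $+\infty$ and $-\infty$ are $L^{+\infty}\oplus(\sigma^{-1})^*L^{-\infty}$ and $L^{-\infty}\oplus\sigma^*L^{+\infty}$. The tautological $\sigma$-linear maps make it a gauge. (In the language of \cite{Bh} it is the direct image of $L$ along $k^{\mathcal N}\to k^{Syn}$.) If $L$ is punctual then $L^\natural=L$.

\begin{lemma}\label{adj}
(a) For a gauge $M$ and a module $L$, $\Ext^i_\G(M,L^\natural)=\Ext^i_D(M,L)$.

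(b) These groups vanish if $M$ is coeffective and $L$ lives in degrees $>0$.

(c) If $M$ is finite, $\Ext^i_\G(M,-)$ commutes with filtered colimits.
\end{lemma}

\begin{proof}
Since $\varphi_M$ is bijective, a $D$-linear map $M\to L$ is the first component of a unique morphism $M\to L^\natural$. So $\natural$ is right adjoint to the forgetful functor. Both are exact, whence (a). A coeffective module has a resolution by sums of $D(r)$ with $r\ge0$, whence (b). Iterating the injection $N\to N^\natural$ gives a resolution of any gauge $N$ which commutes with filtered colimits, so (c) follows from (a).
\end{proof}

\subsection{\it The simple objects}

\begin{lemma}\label{simple}
If $k$ is algebraically closed, the simple objects of $\G_{c,h}$ are $D_1(c)$, $D_1(h)$, the $\delta_a$ with $c<a<h$, and $U_{c,h}$ if $c<h$.
\end{lemma}

\begin{proof}
The $\delta_a$ are simple. So are the others, because they have no punctual submodule, have one-dimensional limits, and are generated in the degrees $-c$ and $-h$.

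Let $M$ be simple, so that $pM=0$. Assume it is not a $\delta_a$. Then no non-zero element is killed by both $f$ and $v$. View $\varphi$ as a bijection $M^{-c}\to M^{-h}$, and consider the semi-linear operators $T=\varphi^{-1}v^{h-c}$ and $T'=f^{h-c}\varphi$ on $M^{-c}$. If $T$ (resp. $T'$) is not nilpotent, it has a non-zero fixed vector, which gives a non-zero morphism from $D_1(c)$ (resp. $D_1(h)$) to $M$.

Otherwise $c<h$ and $TT'=T'T=0$, so some $x\ne0$ is killed by $T$ and $T'$. Then $vx$ is killed by $f$ and by a power of $v$, hence is zero. Likewise $f\varphi(x)=0$. The pair $(x,\varphi(x))$ defines a non-zero morphism $U_{c,h}\to M$.
\end{proof}

\section{The complexes $\bS(M)$.}

Sheaves are abelian sheaves for the syntomic topology on the category of syntomic $k$-schemes of finite type, with all $k$-morphisms. An $\Ext$ without index is taken in their derived category.

\subsection{\it Recollections on the ring $\cG$}

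Let $J$ be the kernel of $\cO_1^{cris}\to\cO$ and put $E^a=J^{[a]}/J^{[a+1]}$. This is an $\cO$-module, with $E^0=\cO$ and $E^a=0$ for $a<0$. Let $\iota:\cO\to\cO^{cris}_1$ send a section to the $p$-th power of a local lift. Let $F_0=\iota(\cO)\subset F_1\subset\cdots$ be the increasing filtration of $\cO^{cris}_1$, with $F_r=0$ for $r<0$. We use the following results of \cite{FJ}.

\medskip
(G1) One has $\cG_n^{-\infty}=\cO^{cris}_n$, and $\varphi:\cG_n^{+\infty}\to\cG_n^{-\infty}$ is an isomorphism (6.2.1).

(G2) One has $\cG_{n+1}/p^n=\cG_n$, and $\cG_n$ is flat over $\Z/p^n$. On $\cG_1$ one has $\ker f=\mathrm{im}\,v$, $\ker v=\mathrm{im}\,f$ and $\ker f\cap\ker v=0$ (6.2.2).

(G3) The divided Frobenius gives $(\cG_1/v)^r\cong F_r$, and the map to $\cG_1^{-\infty}$ gives $(\cG_1/f)^r\cong J^{[r]}$. The kernel of $f:\cG^{r-1}_1\to\cG^r_1$ is also isomorphic to $J^{[r]}$ (6.3.2 and 6.5).

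(G4) Call $A$ {\it good} if $A=\mathcal A/(t_1^p,\dots,t_d^p)$, with $\mathcal A$ smooth and $(t_i)$ a regular sequence. Put $y_i=\iota(t_i)$ and $\gamma_m(y)=\prod\gamma_{m_i}(y_i)$. Through $\iota$, the $A$-module $\cO_1^{cris}(A)$ is free on the $\gamma_{pm}(y)$. The sheaf $F_c$ (resp. $J^{[h]}$) is associated with the span of the $\gamma_m(y)$ with $\sum\lfloor m_i/p\rfloor\le c$ (resp. $\sum m_i\ge h$). The $A$-module $E^a(A)$ is free on the $\gamma_m(y)$ with $\sum m_i=a$. The Cartier isomorphism $E^a\cong F_a/F_{a-1}$ is $\cO$-linear and sends $\gamma_m(y)$ to $\pm\gamma_{pm}(y)$ (6.4.1 and 6.4.5).

\medskip
By (G2), $\mathrm{Tor}_1^{D_1}(D_1/\mathfrak p,\cG_1)=0$ for the three homogeneous primes $\mathfrak p=(f)$, $(v)$, $(f,v)$. So $\cG_1$ is flat over $D_1$, and then $\cG_n$ is flat over $D_n$. Put $M\otimes\cG=M\otimes_D\cG_n$ if $p^nM=0$, and pass to the colimit in general. This is an exact functor of the module $M$.

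\subsection{\it The main theorem}

For a gauge $M$ let $f_\infty$ and $v_\infty$ be the maps from $(M\otimes\cG)^0$ to the two limits. Define, in degrees $0$ and $1$,
$$\bS(M)=\Big[(M\otimes\cG)^0\xrightarrow{\ v_\infty-\varphi f_\infty\ }(M\otimes\cG)^{-\infty}\Big],$$
and put $S(M)=\mathcal H^0\bS(M)$ and $S^r_n=S(D_n(r))$. The functor $\bS$ is exact with values in complexes, so it extends to derived categories.

\begin{theorem}\label{main}
Let $M$ be a finite coeffective gauge and $N$ any gauge. The map
$$\Ext^i_\G(M,N)\longrightarrow\Ext^i(\bS(M),\bS(N))$$
is bijective for $i\le 2p-4$ and injective for $i=2p-3$. For $M=U_{0,2}$, $N=\delta_p$ and $i=2p-3$ it is not surjective.
\end{theorem}

In particular $\bS$ is fully faithful on finite coeffective gauges, for every $p$. The proof occupies sections 3 and 4. We first record some values of $\bS$.

\begin{lemma}\label{values}
(a) $\bS(L^\natural)\simeq(L\otimes\cG)^0$ for every module $L$. In particular $\bS(\delta_a)=E^a$.

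(b) $\bS(U_{c,h})=[F_c\oplus J^{[h]}\to\cO_1^{cris}]$, the map being $(x,y)\mapsto y-x$.

(c) $\bS(\alpha)\simeq\alpha_p$ and $\bS(D_n)\simeq\Z/p^n$.

(d) If $M$ is finite, $\bS(M)$ lies in the triangulated category generated by the $E^a$.
\end{lemma}

\begin{proof}
By (G1), the last two summands of $(L^\natural\otimes\cG)^0$ map isomorphically onto $(L^\natural\otimes\cG)^{-\infty}$. Together with (G3) this gives (a) and (b). Dividing by the acyclic complex $[J\to J]$ turns $\bS(\alpha)$ and $\bS(D_1)$ into $[\cO\to\cO]$, with differentials $-\Fr$ and $1-\Fr$. This gives (c).

For (d) we may assume $pM=0$. For large $m$ the part of $M$ in degrees $|i|\ge m$ is a sum of copies of $U_{-m,m}$, and the quotient is a finite extension of $\delta_a$'s. Now use (\ref{seq}) and $\bS(U_{-1,0})\simeq0$.
\end{proof}

\subsection{\it The range in which $\bS(M)$ is a sheaf}

\begin{proposition}\label{range}
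For $0\le c\le h$ the following are equivalent.

(a) $h\le p(c+1)$.

(b) $\mathcal H^1\bS(M)=0$ for all $M$ in $\G_{c,h}$.

(c) $S$ is exact on $\G_{c,h}$.
\end{proposition}

\begin{proof}
We first show that $F_c+J^{[h]}=\cO_1^{cris}$ if and only if (a) holds. If $\sum m_i<p(c+1)$ then $\sum\lfloor m_i/p\rfloor\le c$, so (a) is sufficient by (G4).

Suppose $h>p(c+1)$. Every syntomic covering of $k[t]/(t^p)$ is refined by good algebras with $t_1=t$: extract $p$-th roots of the coordinates in a local presentation. On such an algebra, take an element of the sum of the two spans in (G4). Its coefficient at the basis element $\gamma_{p(c+1)}(y_1)$ lies in $(t_1,\dots,t_d)$. So $\gamma_{p(c+1)}(y_1)$ is not a section of $F_c+J^{[h]}$.

Assume (a). To prove (b) we may take $k$ algebraically closed and $M$ simple. The cases $\delta_a$, $U_{c,h}$ and $D_1$ have been treated. The case $D_1(r)$ with $r\ge1$ follows from (\ref{seq}), since $r+1\le pr$.

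Clearly (b) implies (c). If (a) fails, put $a=p(c+1)$. The epimorphism $U_{c,a}\to\delta_a$ lies in $\G_{c,h}$, and its image under $S$ has cokernel $\mathcal H^1\bS(U_{c,a+1})\neq0$.
\end{proof}

\section{Extensions between the sheaves $E^a$.}

Symmetric and exterior powers of complexes are derived, so that $\Sym^n(C[1])=(\Lambda^nC)[n]$. We write $L_A$ for the cotangent complex of $A$ over $k$.

\subsection{\it Square-zero algebras}

For a vector space $V$ let $B_V=k\oplus V$, with $V^2=0$ and $V$ of weight $1$. Put $Q(V)=k\otimes^L_{B_V}L_{B_V}$. By the bar resolution, the parts of weight $w$ of $Q(V)$ and of $\Lambda^nL_{B_V}$ are bounded complexes of strict polynomial functors of degree $w$ in $V$. There are two natural filtrations.

-- $\Lambda^nL_{B_V}$ is an extension of $\Lambda^nQ(V)$ by $V\otimes\Lambda^nQ(V)$.

-- For $w\ge1$, the complex $V[1]^{\otimes w}=(k\otimes^L_{B_V}k)_w$ has Quillen's filtration by the powers of the augmentation ideal \cite{Qu}. Its pieces are $\Sym^m(Q(V)[1])_w$ for $1\le m\le w$. The piece $m=1$ is a quotient, and the piece $m=w$ maps in by the shuffle product.

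Let $V^\bullet$ be the cosimplicial vector space with normalization $k[-1]$. A functor of degree $w$ takes it to a cosimplicial object whose normalization vanishes above degree $w$. So the totalizations below are finite. The functors $\Sym^m$ extend to all complexes and commute with finite totalizations (\cite[\S3]{BM}, \cite[\S4.2]{Ra}). Put
$$K^n_w=\Tot(\Lambda^nL_{B_{V^\bullet}})_w\,[-n].$$

\begin{lemma}\label{sqzero}
(a) For fixed $n$ and $i$, the weights of $H_i(\Lambda^nL_{B_V})$ are bounded independently of $V$.

(b) $K^n_w$ has a finite filtration with the following pieces: one copy of $k[-2w]$ if $w=n$, one copy of $k[1-2w]$ if $w=n+1$, and further pieces in cohomological degrees $\le 2w-(2p-2)$. There are no further pieces if $n=0$. For $(n,w)=(1,p)$ the only further piece is $k[-2]\oplus k[-1]$.
\end{lemma}

\begin{proof}
(a) If the $H_j(Q(V))$ with $j\le i$ have weights $\le w_0$, then $H_i(\Lambda^mQ(V))$ has weights $\le mw_0$. So by the first filtration it suffices to treat $Q(V)$. By the second, a weight of $H_i(Q(V))$ is either $i+1$ or a weight of $H_{i-m}(\Lambda^mQ(V))$ with $2\le m\le i$. We conclude by induction on $i$.

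(b) Put $Z_w=\Tot Q(V^\bullet)_w[1]$ and $Z=\bigoplus_{w\geq1} Z_w$. Totalizing the second filtration gives a filtration of $k$, placed in degree $0$, with pieces $\Sym^m(Z)_w$. So $Z_1=k$, and by induction every $Z_w$ lies in degrees $\le0$. The map $k=\Sym^w(Z_1)\to k$ is multiplication by $w!$. By induction again, $Z_w=0$ for $1<w<p$, and $Z_p=k\oplus k[1]$.

By the first filtration, $K^n_w$ has the pieces $\Sym^n(Z)_{w-\eta}[-2n-\eta]$ for $\eta=0,1$. The summands $\Sym^n(Z_1)$ give the two distinguished pieces. Any other non-zero summand involves a $Z_j$ with $j\ge p$, so that $w-\eta\ge n+p-1$. All the assertions follow.
\end{proof}

\subsection{\it Passage to polynomial algebras}

Let $\Pol$ be the category of polynomial $k$-algebras of finite type. We write $\Ext_\Pol$ for extensions of functors from $\Pol$ to abelian groups.

For syntomic $A$, the filtered complex $R\Gamma(A,\cO_1^{cris}/J^{[r]})$ is functorially the derived de Rham complex modulo the $r$-th step of its Hodge filtration (\cite[II.1]{FM}, \cite[VIII.2.2.2]{Il}). Thus $R\Gamma(A,E^a)=\Lambda^aL_A[-a]$, and this functor is the homotopy left Kan extension of $\Omega^a[-a]$ from $\Pol$. The functor $R\Gamma$ from complexes of sheaves to complexes of presheaves is fully faithful on bounded below derived categories. Hence, for such a complex $\mathcal K$,
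\begin{equation}\label{kan}
\RHom(E^a,\mathcal K)=\RHom_\Pol(\Omega^a[-a],R\Gamma(-,\mathcal K)).
\end{equation}
In particular $\Ext^i(E^a,E^b)=\Ext_\Pol^{i+a-b}(\Omega^a,\Omega^b)$. The class of $J^{[a]}/J^{[a+2]}$ in $\Ext^1(E^a,E^{a+1})$ is, up to sign, the de Rham differential $d$.

\begin{lemma}\label{finite}
(a) $\Ext^i_\Pol(\Omega^a,-)$ commutes with filtered colimits. The same holds for functors with values in $\Fp$-vector spaces.

(b) If $M$ is finite, $\Ext^i(\bS(M),\bS(N))$ commutes with filtered colimits in $N$, and $\Ext^i(\bS(M),E^b)$ commutes with extension of the perfect field $k$.
\end{lemma}

\begin{proof}
A polynomial functor $P$ on $\Fp$-vector spaces with finite-dimensional values has a resolution by finite sums of the functors $V\mapsto\Fp[V^m]$ \cite[\S10]{FLS}. As $A\mapsto A^m$ is corepresentable on $\Pol$, assertion (a) holds for $A\mapsto P(A)$ in place of $\Omega^a$. This includes the case $a=0$.

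For $a>0$, resolve $A$ by the bar construction as a non-unital $\Fp$-algebra, and adjoin a unit. This gives a free resolution of $\Fp\times A$. Applying $\Omega^a_{-/\Fp}$ gives a resolution of $\Omega^a_A$, because $k$ is perfect. Filter it by the polynomial degree in the $\Fp$-vector space $V=A$. Each step is a complex of functors $P(A)$ as above. The graded pieces are the $(\Lambda^aL_{B_V})_w$, formed over $\Fp$, and by lemma \ref{sqzero}(a) their connectivity tends to infinity. This proves (a).

The first part of (b) follows from (a), (\ref{kan}) and lemma \ref{values}(d). For a perfect extension $k'$ of $k$, the resolution shows that $\Omega^a$ over $k'$ is the homotopy left Kan extension of $\Omega^a$ along $A\mapsto k'\otimes A$. By lemma \ref{values}(d) the same holds for $R\Gamma(-,\bS(M))$. So the group over $k'$ is $\Ext^i(\bS(M),k'\otimes E^b)$, and (a) applies.
\end{proof}

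For the rest of section 3, {\it $k$ is algebraically closed and contains an element $\lambda$ transcendental over $\Fp$}.

\subsection{\it Extensions with values in $\cO$}

Let $\cF$ be the category of all functors from finite-dimensional $k$-vector spaces to $k$-vector spaces. We extend them to all vector spaces by filtered colimits. Let $I$ be the identity functor, and let ${}^{(s)}$ denote the $s$-th Frobenius twist. For a strict polynomial functor $P$, homogeneous of degree $m$, let $H(P)$ be the graded dual of $\Ext^*_\cF(P,\Sym^m)$. We need three known facts.

\medskip
(F1) $H(P)$ lives in even degrees and is finite-dimensional in each. The cup product gives $H(P\otimes P')\cong H(P)\otimes H(P')$.

(F2) $\Ext^*_\cF(I,I)$ has dimension one in each even degree $\geq 0$. A non-zero class $e$ of degree $2$ satisfies $e^{p-1}\ne0$.

(F3) The map $\Ext^*_\cF(I^{(1)},I^{(1)})\to\Ext^*_\cF(I^{(1)},\Sym^p)$ induced by the Frobenius $I^{(1)}\to\Sym^p$ is surjective.

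\medskip\noindent
For generic extensions of strict polynomial functors, (F1) follows from \cite[4.3]{Ch} or \cite[\S4]{To} together with \cite[1.7]{FFSS}, and (F2) and (F3) are in \cite[\S4]{FS}. Over an infinite perfect field, generic extensions agree with extensions in $\cF$, compatibly with products, by the comparison theorem of Djament and Touz\'e \cite{DT}.

Write $\Ext_k$ for extensions of functors from $\Pol$ to $k$-vector spaces. The ring $k[u]$ below is familiar from B\"okstedt's periodicity theorem.

\begin{proposition}\label{ku}
Give $u$ and $du$ the degree $2$, and let the twist ${}^{(s)}$ multiply degrees by $p^s$. For $a,s\ge0$, the space $\Ext^*_k((\Omega^a)^{(s)},\cO)$ is the graded dual of $(\Omega^a_{k[u]})^{(s)}$, compatibly with $d$.
\end{proposition}

\begin{proof}
By (F1), $H$ is exact and symmetric monoidal. Put $R=H(I)$. Then $H(P)=P(R)$, naturally in $P$. Indeed, this holds for $I^{\otimes m}$, compatibly with permutations. It passes to the quotients $\Sym^\mu=\bigotimes\Sym^{\mu_i}$ and to the maps between them, since these lift to the projective functor $I^{\otimes m}$. Finally every $P$ is the kernel of a map between sums of $\Sym^\mu$'s.

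The functor $P(\cO):A\mapsto P(A)$ is the left Kan extension of $P$ along $V\mapsto\Sym(V)$, and it is exact in $P$. Hence
$$\Ext^*_k(P(\cO),\cO)=\Ext^*_\cF\big(P,\textstyle\bigoplus_w\Sym^w\big)=P(R)^\vee .$$
Here the terms with $w\ne\deg P$ contribute nothing, since the homothety $\lambda$ acts on $\Sym^w$ by $\lambda^w$. The equality of the outer terms extends to direct sums of functors $P$.

The multiplication of $\cO$ now makes $R$ a commutative graded algebra. For every $P$, the map $P(\Sym\,\cO)\to P(\cO)$ induces the map $P(\Sym\,R)\to P(R)$ given by this algebra structure. For $P=I^{\otimes m}$ this is the naturality of cup products. The case of $\Sym^\mu$ follows by passing to quotients, and the general case by passing to subfunctors.

Next we show that $R=k[u]$. A class $\theta\in\Ext^*_\cF(I,I)$ gives by composition a class $\theta_G\in\Ext^*_k(G,G)$ for each functor $G$, commuting with all morphisms. Every class in $\Ext_k^*(\cO,\cO)$ is a $\theta_\cO$. For $\Fr:\cO^{(1)}\to\cO$ we have $\theta_\cO\circ\Fr=\Fr\circ\theta_{\cO^{(1)}}$. By (F3) these classes fill $\Ext^*_k(\cO^{(1)},\cO)$. Dually, the $p$-th power map of $R$ is injective. So a non-zero $u$ of degree $2$ is not nilpotent, and $R=k[u]$ by (F2).

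Let $P_n(V)$ be the $s$-th twist of the space of $a$-forms on the algebra $\Sym^{\circ(n+1)}(V)$. It is a sum of strict polynomial functors of $V$. For every polynomial algebra $A$, the bar construction makes $P_\bullet(A)$ a resolution of $(\Omega^a_A)^{(s)}$. Its last face is of the form $P_{n-1}(\Sym\,A)\to P_{n-1}(A)$, and the others are morphisms of functors of $V$. So the first page of the spectral sequence computing $\Ext^*_k((\Omega^a)^{(s)},\cO)$ is the dual of the complex $P_\bullet(R)$. As $R$ is itself a polynomial algebra, this complex resolves $(\Omega^a_R)^{(s)}$.
\end{proof}

To remove the linearity we use the following construction. Let $\theta$ be an extension class from $\Omega^a$ to a functor $G$. Restrict it along $A\mapsto A[t]$ and pull it back by $\omega\mapsto t\omega$. This gives a class $\tilde\theta$ from $\Omega^a$ to $A\mapsto G(A[t])$, whose value at $t=\mu\in k$ is $\theta\circ\mu$.

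For $G=\cO$, lemma \ref{finite}(a) shows that $\tilde\theta$ is a finite sum $\sum t^n\theta_n$. So $\theta\circ\mu=\sum\mu^n\theta_n$. The action of $\mu$ is additive and multiplicative, and $k$ is infinite. Therefore only the exponents $n=p^s$, $s\ge0$, occur, and $\theta_{p^s}\circ\mu=\mu^{p^s}\theta_{p^s}$. We say that such a class has {\it twist} $s$. Let $Y^j_{a,s}$ be the part of twist $s$ of $\Ext^j(E^a,\cO)$, so that
$$\Ext^j(E^a,\cO)=\textstyle\bigoplus_{s\ge0}Y^j_{a,s}.$$

\begin{corollary}\label{Y}
(a) $Y^j_{a,s}=0$ for $a\ge2$.

(b) For $j\le 2p-3$, the only non-zero $Y^j_{1,s}$ is $Y^1_{1,0}=k$.

(c) (Breen \cite{Br}) One has $\Hom(\cO,\cO)=k[\Fr]$, $\Ext^1(\cO,\cO)\cong k[\Fr]\,\Fr$ as a bimodule, and $\Ext^j(\cO,\cO)=0$ for $2\le j\le 2p-2$.
\end{corollary}

\begin{proof}
Let $X^i$ be the group of $\Fp$-linear extensions of degree $i$ from $\Omega^a$ to $\cO$ on $\Pol$. It decomposes by twists in the same way. Let $k_s$ be the quotient of $k\otimes_\Fp k$ defined by $\mu\otimes\nu\mapsto\mu^{p^s}\nu$. Then
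$$\RHom_k((\Omega^a)^{(s)},\cO)=\RHom_{k\otimes k}\big(k_s,\RHom_\Fp(\Omega^a,\cO)\big).$$
The element $\lambda\otimes1-1\otimes\lambda^{p^s}$ kills $k_s$ and is invertible on the other twists. Moreover $k_s\otimes^L_{k\otimes k}k_s=k_s$, since these rings are perfect. So proposition \ref{ku} computes the part of twist $s$ of $X^*$.

The two cohomology objects of $\Omega^a\otimes^L_\Z\Fp=\Omega^a\otimes^L_Wk$ give an exact sequence
$$X^{i-2}\xrightarrow{e}X^i\to\Ext^i_\Pol(\Omega^a,\cO)\to X^{i-1}\xrightarrow{e}X^{i+1},$$
where $e\in\Ext^2_\cF(I,I)$ is the class of $I\otimes^L_Wk$. This proves (a), since $\Omega^a_{k[u]}=0$ for $a\geq2$. We have $e\ne0$. Otherwise $I$ would lift to a functor with values in flat $W/p^2$-modules; such a lift is additive, hence killed by $p$.

Let $a=0$. In twist $0$, the map $e:X^{2j}\to X^{2j+2}$ is bijective for $0\le j\le p-2$ by (F2). In twist $s>0$, the only degree below $2p$ which occurs is $0$. This gives (c).

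Let $a=1$. In twist $s>0$ there is nothing below degree $2p$. In twist $0$ there is a line in each of the degrees $2,4,\dots$. Composition with $d$ commutes with $e$, and it is bijective in degree $2j$ for $1\le j\le p-1$, because $d(u^j)=ju^{j-1}du$. So $e:X^{2j}\to X^{2j+2}$ is bijective for $1\le j\le p-2$. Thus for $i\le2p-2$ the group $\Ext^i_\Pol(\Omega^1,\cO)$ is $k$ if $i=2$ and zero otherwise. This is (b).
\end{proof}

\subsection{\it Extensions with values in $E^b$}

\begin{proposition}\label{formula}
For $a,b\ge0$ there is an isomorphism
$$\Ext^i(E^a,E^b)\cong\bigoplus\Hom_k\big(H^q(K^{a-\epsilon}_w),\,Y^j_{\epsilon,s}\big),$$
the sum being over $0\le\epsilon\le\min(a,1)$ and the $(w,s,q,j)$ with $wp^s=b$ and $2b-q+j=i$.
\end{proposition}

\begin{proof}
For $V$ of finite dimension and $A\in\Pol$ put $T_V(A)=\Sym_A(\Omega^1_A\otimes V^\vee)$. This is a polynomial algebra, and $\Hom(T_V(A),A')=\Hom(A,A'\otimes B_V)$. For a functor $G$ on $\Pol$, with left derived extension $LG$, we deduce
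$$\RHom_\Pol(G,T_V)=\RHom_\Pol\big(LG(-\otimes B_V),\cO\big).$$
Indeed both sides are $T_V(A)$ for $G=\Z[\Hom(A,-)]$, and every $G$ has a resolution by sums of such functors. For $G=\Omega^a$ the K\"unneth formula gives $LG(A\otimes B_V)=\bigoplus_\epsilon\Omega^\epsilon_A\otimes\Lambda^{a-\epsilon}L_{B_V}$. Hence, naturally in $V$,
\begin{multline*}
\bigoplus_b\RHom_\Pol\big(\Omega^a,\Sym^b_\cO(\Omega^1\otimes V^\vee)\big)\\
=\bigoplus_{\epsilon,w}\RHom_k\big((\Lambda^{a-\epsilon}L_{B_V})_w,\RHom_\Pol(\Omega^\epsilon,\cO)\big).
\end{multline*}
The sums may be taken outside by lemmas \ref{finite}(a) and \ref{sqzero}(a). On the right, $k$ acts through $\Omega^\epsilon$, and only $\epsilon\le1$ contributes by corollary \ref{Y}(a).

Now take $V=V^\bullet$ and pass to the geometric realization, which is a finite colimit on each summand. On the left we find $\Sym^b(\Omega^1[1])=\Omega^b[b]$. After a shift by $a$ we obtain
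$$\bigoplus_b\RHom(E^a,E^b)[2b]=\bigoplus_{\epsilon,w}\RHom_k\big(K^{a-\epsilon}_w,\RHom(E^\epsilon,\cO)\big).$$
On cohomology, the homothety $\lambda$ of $V$ acts by $\lambda^b$ on the $b$-th summand on the left, and by $\lambda^{wp^s}$ on the part of weight $w$ and twist $s$ on the right. Comparing eigenspaces gives the result.
\end{proof}

\begin{corollary}\label{bounds}
(a) Let $a\ge1$, $b\geq 0$ and $i\le2p-3$. Then $\Ext^i(E^a,E^b)$ has dimension at most one if $(b-a,i)$ is $(0,0)$, $(\pm1,1)$ or $(0,2)$, and is zero otherwise.

(b) Let $i\le2p-3$. Then $\Ext^i(\alpha_p,E^b)$ has dimension one if $b,i\in\{0,1\}$, and is zero otherwise. The restriction of $d\in\Ext^1(\cO,E^1)$ to $\alpha_p$ is non-zero.

(c) $\dim\Ext^{2p-2}(E^1,E^p)\ge2$, whereas $\dim\Ext^{2p-2}(\alpha_p,E^p)\le1$.
\end{corollary}

\begin{proof}
By lemma \ref{sqzero}(b) we always have $q\le2w$. So the terms with $s,w\ge1$ have $i\ge2p-2$, and so do those coming from the further pieces of $K^{a-\epsilon}_w$. For $a\ge1$ and $i\le 2p-3$, corollary \ref{Y} leaves only $s=0$, $j=\epsilon$, $b=a-\epsilon+\eta$ and $i=\epsilon+\eta$, with $\epsilon,\eta\in\{0,1\}$. This is (a).

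For $a=0$ and $b\ge1$ only $w=q=1$ occurs. So for $i\le2p-1$ the group $\Ext^i(\cO,E^b)$ is a line if $(b,i)$ is $(1,1)$ or $(p,2p-1)$, and is zero otherwise. The first line is spanned by $d$, and $d\circ\Fr=0$. The sequence $0\to\alpha_p\to\cO\to\cO\to0$ and corollary \ref{Y}(c) now give (b) and the second half of (c).

For the first half of (c) take $\epsilon=j=0$, $q=2$, and $(w,s)=(1,1)$ or $(p,0)$. We have $H^2(K^1_1)=k$, and it remains to see that $H^2(K^1_p)\ne0$. For odd $p$ this is lemma \ref{sqzero}(b). For $p=2$ the piece $k[-2]$ could cancel only against the piece $k[-3]$. It does not, because the latter is the only possible contribution to $\Ext^1(E^1,E^2)$, which contains $d\ne0$.
\end{proof}

\subsection{\it The classes of the increasing filtration}

For $a\ge1$ let $\kappa_a\in\Ext^1(E^a,E^{a-1})$ be the class of $F_a/F_{a-2}$. These are the classes which occur in the work of Deligne and Illusie. By (G3), $\kappa_a$ and $d\in\Ext^1(E^{a-1},E^a)$ are, up to sign, the images under $\bS$ of the extensions of punctual gauges
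$$(D/(v,f^2))(a)\qquad\text{and}\qquad(D/(f,v^2))(a-1).$$
In particular they commute with scalars.

\begin{lemma}\label{nonzero}
The classes $\kappa_a$ and $d\circ\kappa_a$ are non-zero. So is the pull-back of $\kappa_1$ by the map $\alpha_p\to E^1$ induced by $\iota$.
\end{lemma}

\begin{proof}
Let $A=k[t_1,\dots,t_a]/(t_1^p,\dots,t_a^p)$, the ring of $\alpha_p^a$. We show that $y_1\cdots y_a\in E^a(A)$ has no lift to $F_a/F_{a-2}$ which is additive in $t_1$. This gives the assertions on $\kappa_a$ and on the pull-back.

The group $(k^*)^a$ acts on $A$, and the additive sections form a stable subspace. So we may assume that the lift has the weight $(p,\dots,p)$ of $y_1\cdots y_a$. By (G4), the weights of $E^{a-1}(A)$ are the $(pm_i+r_i)_i$ with $\sum m_i=a-1$ and $0\le r_i<p$. They do not include $(p,\dots,p)$. So the lift is $\pm\gamma_p(y_1)\cdots\gamma_p(y_a)$. Its defect of additivity is, up to sign, the section
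$$\sum_{0<i<p}\frac{t_1^i\,t_1'^{\,p-i}}{i!\,(p-i)!}\ y_2\cdots y_a$$
of $E^{a-1}$, which is non-zero by (G4).

Now view $\kappa_a$ as a class $\theta\in\Ext^2_\Pol(\Omega^a,\Omega^{a-1})$, and write
$$\tilde\theta=\sum t^n\theta_n+\sum t^n\,dt\wedge\theta'_n .$$
The $\theta'_n$ lie in $\Hom(E^a,E^{a-2})$, which is zero by corollary \ref{bounds}(a). Since $\theta$ commutes with scalars, $\tilde\theta=t\theta$. Therefore $\widetilde{d\circ\theta}=t\,(d\circ\theta)+dt\wedge\theta$, and this is not zero.
\end{proof}

\section{End of the proof of theorem \ref{main}.}

Let $C(M,N)$ be the cone of $\RHom_\G(M,N)\to\RHom(\bS(M),\bS(N))$. Write $C(M,N)\ge m$ if its cohomology vanishes in degrees $<m$. The first assertion of the theorem is that $C(M,N)\ge2p-3$.

\subsection{\it The case $N=\delta_b$}\label{case}

For $b<0$ both complexes vanish, so let $b\ge0$. By lemmas \ref{adj}(a) and \ref{finite}(b), the comparison map commutes with extension of $k$. So we may take $k$ as in section 3. We claim that
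\begin{equation}\label{gen}
C(M,\delta_b)\ge2p-2\quad\text{ for }M=\delta_a\ (a\ge1),\ \alpha,\ D_1 .
\end{equation}

Let $M=\delta_a$. The ring $D$ is regular at $(f,v)$, with parameters $f,v$. So the algebra of extensions between the shifts of $k$ is an exterior algebra on two generators. Thus $\Ext^i_D(\delta_a,\delta_b)$ is a line in the four cases of corollary \ref{bounds}(a) and is zero otherwise. Generators of these lines map to $1$, $d$, $\kappa_a$ and $d\circ\kappa_a$, which are non-zero by lemma \ref{nonzero}. So the comparison map is injective in all degrees, and by corollary \ref{bounds}(a) it is bijective in degrees $\le2p-3$.

Let $M=\alpha=D/v\oplus(D/f)(1)$. Then $\Ext^i_D(\alpha,\delta_b)$ is a line for $b,i\in\{0,1\}$ and is zero otherwise. The projections of $\alpha$ to $\delta_0$ and $\delta_1$ give the non-zero maps $\alpha_p\to\cO$ and $\alpha_p\to E^1$. Their composites with $d$ and $\kappa_1$ respectively come from gauges, and are non-zero by corollary \ref{bounds}(b) and lemma \ref{nonzero}. We conclude as before, by corollary \ref{bounds}(b).

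Let $M=D_1$. Both complexes vanish for $b>0$. For $b=0$ both are $k\oplus k[-1]$, and the generators correspond because $\bS(D_n)=\Z/p^n$ for $n=1,2$. This proves (\ref{gen}).

For $h\ge1$, the gauge $U_{0,h}$ is the kernel of an epimorphism from $\alpha$ to a finite extension of $\delta_a$'s with $a\ge1$. So $C(U_{0,h},\delta_b)\ge2p-3$. By (\ref{seq}), $D_1(h)$ contains $U_{0,h+1}$, and the quotient has the factors $\delta_1,\dots,\delta_h$. So the same bound holds for $D_1(h)$. By lemma \ref{simple} it holds for all finite coeffective $M$.

\subsection{\it The general case}

Fix $M$. The class of gauges $N$ with $C(M,N)\ge2p-3$ is stable under extensions and kernels of epimorphisms. By lemmas \ref{adj}(c) and \ref{finite}(b) it is stable under filtered colimits. By section \ref{case} it therefore contains the punctual gauges.

Let $L=fk[f]$, with $v=0$. By (G3), $(L\otimes\cG)^0=F_{-1}=0$, so $\bS(L^\natural)\simeq0$ by lemma \ref{values}(a). Also $\RHom_\G(M,L^\natural)=0$ by lemma \ref{adj}(b). Since $k[f^{\pm1}]/L$ is punctual, the class contains $k[f^{\pm1}]^\natural$.

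It suffices to treat the gauges $N$ killed by $p$. For these, the morphism
$$N\longrightarrow N[1/f]\oplus N[1/v]\cong N[1/f]^\natural$$
has punctual kernel and cokernel, and its target is a sum of copies of $k[f^{\pm1}]^\natural$. So $N$ lies in the class.

\subsection{\it The bound is sharp}

We may again enlarge $k$. The sequence $0\to U_{0,2}\to\alpha\to\delta_1\to0$ gives an exact sequence
$$\Ext^{2p-3}(\bS(U_{0,2}),E^p)\xrightarrow{\partial}\Ext^{2p-2}(E^1,E^p)\to\Ext^{2p-2}(\alpha_p,E^p).$$
By corollary \ref{bounds}(c), $\partial\ne0$. But $\partial$ kills the classes coming from gauges, because $\Ext_D^{2p-2}(\delta_1,\delta_p)=0$. This completes the proof of theorem \ref{main}. \qed

\section{Dieudonn\'e theory and gauge cohomology.}

The field $k$ is again any perfect field.

\subsection{\it The equivalence}

\begin{theorem}\label{equiv}
Let $0\le c\le h\le p(c+1)$. Then $S$ is an exact equivalence from $\G_{c,h}$ to a full subcategory of the category of sheaves. This subcategory is stable under kernels and cokernels, and under extensions if $p$ is odd. For $M$ in $\G_{c,h}$ and any module $L$,
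$$\Hom(S(M),(L\otimes\cG)^0)=\Hom_D(M,L).$$
If $h>p(c+1)$, then $S$ is not exact on $\G_{c,h}$.
\end{theorem}

\begin{proof}
By proposition \ref{range}, $S=\bS$ on $\G_{c,h}$. Apply theorem \ref{main} with $i=0$ and, for odd $p$, with $i=1$. For the formula take $N=L^\natural$. The last assertion is part of proposition \ref{range}.
\end{proof}

For example, $\bigoplus_r\Hom(S(M),\cG^r_n)$ is the graded dual $\underline{\Hom}_D(M,D_n)$. So $\cG$ plays the part that Witt covectors play in the classical theory.

\subsection{\it Direct images}

Let $\pi:X\to\mathrm{Spec}\,k$ be syntomic and of finite type, and let $N$ be a gauge killed by $p^n$. By (G1) the modules $H^j(N)=H^j_{syn}(X,N\otimes\cG)$ are gauges.

\begin{lemma}\label{kunneth}
There are exact sequences
$$0\to\mathcal H^1\bS(H^{j-1}(N))\to R^j\pi_*(\bS(N)|_X)\to S(H^j(N))\to0 .$$
\end{lemma}

\begin{proof}
The cup product $H^j(N)\otimes\cG\to R^j\pi_*((N\otimes\cG)|_X)$ is compatible with $\varphi$, and it suffices to show that it is bijective. It is defined for every module $N$ killed by $p^n$. Since $\cG_n$ is flat, both sides are cohomological functors of $N$, and they commute with filtered colimits. So we are reduced to $N=k$, $k[f^{\pm1}]$ and $k[v^{\pm1}]$.

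The first case is the K\"unneth formula for the exterior powers of the cotangent complex. By (G1) the other two are the K\"unneth formula for $\cO^{cris}_1$. This follows from the first by the filtration $F_r$, which is exhaustive and multiplicative.
\end{proof}

\begin{theorem}\label{direct}
Let $X$ be smooth and proper over $k$, and let $r>j\geq 0$ with $(p-1)r\ge pj$. Then $H^j_g(X,W_n)(r)$ lies in the category $\G_{r-j-1,r}$, to which theorem \ref{equiv} applies, and
$$R^j\pi_*S^r_n\cong S\big(H^j_g(X,W_n)(r)\big).$$
In particular, for a second smooth proper $\pi':X'\to\mathrm{Spec}\,k$,
$$\Hom(R^j\pi_*S^r_n,R^j\pi'_*S^r_n)=\Hom_\G\big(H^j_g(X,W_n),H^j_g(X',W_n)\big).$$
\end{theorem}

\begin{proof}
We check that $H^j_g(X,W_n)$ is finite and concentrated in $[0,j+1]$, which is all we need of \cite[7.2.2]{FJ}. In degrees $\le0$ it is crystalline cohomology, and $v$ is bijective there. By (G2) and (G3), the cone of $f:\cG^m_n\to\cG^{m+1}_n$ is a finite extension of copies of $J^{[m+1]}$ and $J^{[m+1]}[1]$. We have $R\Gamma(X,J^{[m+1]})=R\Gamma(X,\Omega^{\ge m+1})$. So the cohomology of the cone has finite length and lies in degrees $\ge m$. Thus $f$ is bijective on $H^j$ for $m>j$, as required.

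It follows that $H^j_g(X,W_n)(r)$ and $H^{j-1}_g(X,W_n)(r)$ lie in $\G_{r-j-1,r}$. The hypothesis says that $r\le p(r-j)$. So by proposition \ref{range}, $\mathcal H^1\bS$ vanishes on both. It also vanishes on $D_n(r)$, which lies in $\G_{r,r}$. Now apply lemma \ref{kunneth} to $N=D_n(r)$, and then theorem \ref{equiv}.
\end{proof}

\subsection{\it Cartier duality}

If $M$ is finite, the graded module $\underline{\Hom}_D(M,N)$ is naturally a gauge.

\begin{corollary}
Let $M$ be in $\G_{c,h}$ with $h\le p(c+1)$, and let $N$ be a gauge killed by a power of $p$. Then
$$\mathcal Hom(S(M),S(N))=S(\underline{\Hom}_D(M,N)).$$
\end{corollary}

\begin{proof}
By lemma \ref{kunneth} and theorem \ref{main}, the sections of the left side over $X$ are
$$\Hom(S(M),S(H^0(N)))=\Hom_\G(M,H^0(N)).$$
These are the $\varphi$-invariant sections of degree $0$ of $\underline{\Hom}_D(M,N\otimes\cG)$ over $X$. By flatness this sheaf is $\underline{\Hom}_D(M,N)\otimes\cG$.
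\end{proof}

Thus a perfect pairing of gauges $M\times M'\to D_n(r)$, with $M$ as above, identifies $S(M')$ with $\mathcal Hom(S(M),S^r_n)$.

\end{document}
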